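\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dns}{\mathsf{D}_{\mathrm{ns}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\sod}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
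\newcommand{\kg}{{\mathcal G}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Griffiths--Kuznetsov component of a conic bundle]
{A short proof of the birational invariance of the Griffiths--Kuznetsov component of a conic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardara and Durighetto attached a Griffiths--Kuznetsov component to geometrically rational
conic bundles over a perfect field and showed that it is a birational invariant. We give a short
proof of their theorem, in all characteristics, which uses neither the classification of Sarkisov
links nor the theory of exceptional bundles on del Pezzo surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal decompositions behave predictably under blow-ups. One therefore hopes to extract
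birational invariants from the derived category, as one does from the intermediate Jacobian of a
complex threefold. Categorical representability \cite{BB} says which pieces should be discarded,
namely those that could come from the center of a blow-up. For a surface, these are the derived
categories of finite extensions of the base field.

A geometrically rational surface over a perfect field is birational to a del Pezzo surface of
Picard rank one or to a conic bundle. Auel and Bernardara \cite{AB} constructed an invariant for
the first class, apart from two families that are birational to conic bundles. For a conic bundle
$\pi:S\to C$ with even Clifford algebra $\kb$, there is Kuznetsov's decomposition
\begin{equation}\label{eq:kuz}
\Db(S)=\sod{\Db(C,\kb),\pi^*\Db(C)}.
\end{equation}
From it, Bernardara and Durighetto \cite{BD} built a category $\GK_S$, recalled in Definition
\ref{def:GK}, and proved the following.

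\begin{theorem}\label{thm:main}
Over a perfect field $k$, birational minimal geometrically rational conic bundles have equivalent
Griffiths--Kuznetsov components, whatever choices are made in the definition. Thus $\GK_S$ is
well defined for every geometrically rational surface $S$ birational to a conic bundle, and it is a
birational invariant.
\end{theorem}

The proof in \cite{BD} factors a birational map into Sarkisov links and goes through
Iskovskikh's list \cite{I96}. Links of types I and III, and conic bundles of degree $8$, are
referred to the appendices of \cite{AB}. Links of type IV in degrees $4$, $2$ and $1$ each get
their own sequence of mutations, and the last one needs Gorodentsev's results on exceptional
bundles. Elagin, Schneider and Shinder \cite{ESS} have since proved a stronger theorem, which
we do not recover: surfaces have decompositions that are canonical up to mutation, also
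equivariantly. Their proof is again a link-by-link verification, and builds on the three-block
collections of Karpov and Nogin.

Our proof has three steps. First, a conic bundle of degree at least $5$ is birational to a form of
$\PP^1\times\PP^1$, and its component can be read off from the Brauer classes killed by the
function field. No links are needed here. Second, in degree at most $4$ we use only two
equivalences. One is a twist by a line bundle, for elementary transformations. The other compares
the two extremal contractions of a del Pezzo surface of Picard rank two: either an involution
exchanges them, or their categories are the left and right orthogonals of a single object.
Third, a one-page Noether--Fano argument shows that these two equivalences suffice, so that even
the existence of a factorization into links is not quoted.

Several of the ideas are borrowed. The twist comes from \cite[App.~C]{AB} and \cite[\S5]{BD}, and
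the use of Serre duality in degrees $3$ and $4$ condenses mutations found in \cite[App.~A]{AB} and
\cite[\S6]{BD}. That the Geiser and Bertini involutions exchange the two contractions is classical;
see \cite{I96,PS} and compare \cite{ESS}. Lemma \ref{lem:high} is essentially due to Iskovskikh
\cite{I79}, Lemma \ref{lem:inv} follows the method of \cite{CKM,Tr}, and Section \ref{sec:NF} is a
special case of the untwisting procedure of \cite{I96,Co}. We prove all of these statements below.
What is new is the arrangement, in which Lemma \ref{lem:blowup} replaces the computations with
exceptional collections and Proposition \ref{prop:sides} replaces the list of links.

\subsection*{Notations}
The field $k$ is perfect, a bar denotes base change to $\ol k$, and $\Gal_k=\Gal(\ol k/k)$.
Surfaces are smooth, projective and geometrically rational. The \emph{degree} of $S$ is $K_S^2$,
and $\rho(S)$ is its Picard rank over $k$. Intersection numbers are computed over $\ol k$, and
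$\equiv$ is numerical equivalence. Functors are derived, equivalences are exact and $k$-linear,
and $\sod{V}$ is the thick subcategory generated by $V$.

\section{Basics on geometrically rational surfaces}

\subsection{Mori fibrations}\label{ss:mori}
A \emph{conic bundle} is a morphism $\pi:S\to C$ onto a smooth conic whose geometric fibers are
smooth rational curves, except for $r$ of them, which consist of two $(-1)$-curves meeting
transversally. Its degree is $8-r$. As in \cite{BD}, it is called \emph{minimal} if $\rho(S)=2$.
Every conic bundle can be contracted over $C$ to a minimal one.

A \emph{Mori fibration} $\pi:T\to C$ is either a minimal conic bundle, or a del Pezzo surface with
$\rho(T)=1$ mapping to $C=\Spec(k)$. In the first case let $F_T=N_T$ be the class of a geometric
fiber. In the second put $F_T=0$ and $N_T=-K_T$. In both cases $K_T$ and $F_T$ span
$\Pic(T)_\QQ$, the class $N_T$ is nef, $F_T\cdot N_T=0$, and $-K_T\cdot N_T>0$.

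We use two standard facts on a del Pezzo surface $Z$ (see \cite[III.2--3]{Ko}).
\begin{enumerate}
\item If $\rho(Z)=2$, the cone of curves of $Z$ has two edges. The contraction of each is either a
minimal conic bundle, or the blow-up of a closed point on a del Pezzo surface of Picard rank one.
We call the two resulting Mori fibrations the \emph{sides} of $Z$.
\item If $Z$ has degree $2$ (resp.\ $1$), then $|-K_Z|$ (resp.\ $|-2K_Z|$) makes $Z$ a double cover of
a plane (resp.\ a quadric cone). The cover is separable, also in characteristic $2$ \cite{DM}. Its
involution $\iota$, the Geiser (resp.\ Bertini) involution, is defined over $k$. Since
$D+\iota^*D$ is a multiple of $K_Z$ for every divisor $D$, it acts as $-1$ on $K_Z^\perp$.
\end{enumerate}

\subsection{Involution surfaces}
An \emph{involution surface} is a surface $X$ with $\ol X\simeq\PP^1\times\PP^1$. Let $h_1,h_2$ be the
classes of the rulings. The class $h_1+h_2$ embeds $X$ in the Severi--Brauer threefold of an
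algebra $B$. If $\rho(X)=2$, then $X$ is a product of two conics. If $\rho(X)=1$, then $h_1$ and $h_2$
become Galois invariant over a quadratic extension $l/k$, and $X$ is the Weil restriction of a conic
over $l$. The quaternion $l$-algebra $\kc$ of this conic is the even Clifford algebra of $X$. See
\cite[Lemma 7.3]{SV} and \cite[\S15.B]{KMRT}.

\begin{lemma}\label{lem:high}
A minimal conic bundle $S\to C$ of degree at least $5$ is birational to an involution surface.
If $r=0$, it is birational to a product of two conics.
\end{lemma}

\begin{proof}
The surface $\ol S$ is a Hirzebruch surface blown up $r\le3$ times. If it has no section of negative
self-intersection, it is $\PP^1\times\PP^1$ and $S$ is a product of conics. Otherwise let $\Sigma$ be
such a section. If $\Sigma$ is Galois invariant, which is automatic for $r=0$, then $S$ is
birational to $C\times\PP^1$.

Suppose that $\Sigma$ is not invariant, and let $\Sigma'\neq\Sigma''$ be any two of its conjugates.
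Choose a component $\Gamma_i$ in each singular fiber. As $\Sigma'-\Sigma''$ is orthogonal to $F_S$, it
has the form $cF_S+\sum\epsilon_i\Gamma_i$, with
$\epsilon_i=(\Sigma''-\Sigma')\cdot\Gamma_i\in\{0,\pm1\}$. Taking squares,
\[
2\Sigma^2-2\,\Sigma'\cdot\Sigma''=-\textstyle\sum\epsilon_i^2\ge-3 .
\]
So the conjugates of $\Sigma$ are disjoint $(-1)$-curves. Contracting them gives a surface $X$ with
$\rho(X)=1$, hence a del Pezzo surface, of degree at least $7$. Now $\ol X$ is not the plane blown up
in one or two points, since it would then carry an invariant $(-1)$-curve. Thus $X$ is an
involution surface or a Severi--Brauer surface. A conic has a point of degree at most $2$, so $S$
and $X$ have points of degree dividing $4$. In the second case this forces $X\simeq\PP^2$, which is
birational to $\PP^1\times\PP^1$.
\end{proof}

\section{Basics on derived categories}

For a Mori fibration $\pi:T\to C$ we put
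\[
\ka_T=\{\kg\in\Db(T)\mid\pi_*\kg=0\}.
\]
If $T$ is a del Pezzo surface, this is $\ko_T^\perp$. If $T$ is a conic bundle, then
$\ka_T\simeq\Db(C,\kb)$ by \eqref{eq:kuz}, which is proved in \cite{Ku} and, over any field, in
\cite[Thm.~2.2.1]{ABB}. We need nothing else about $\kb$.

A smooth conic $C$ carries a vector bundle $V$ with $\ol V\simeq\ko(1)^{\oplus2}$, and there is a
semiorthogonal decomposition $\Db(C)=\sod{\ko_C,V}$ \cite{Be}. We also recall that the left and
right orthogonals of an admissible subcategory are equivalent, by mutation \cite{Bo}.

\begin{lemma}\label{lem:blowup}
Let $\pi:T\to C$ be a Mori fibration, $p:Z\to T$ the blow-up of a closed point with exceptional
divisor $E$, and $f=\pi p$. Then $p^*$ is an equivalence from $\ka_T$ onto
\[
\{\kg\in\Db(Z)\mid f_*\kg=f_*(\kg(E))=0\}.
\]
\end{lemma}

\begin{proof}
By Orlov's formula \cite{Or}, $p^*$ is fully faithful and its image consists of those $\kg$ with
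$\Hom^\bullet(\ko_E,\kg)=0$, that is, with $H^\bullet(\kg(E)|_E)=0$. Since $f(E)$ is a point, this
condition means $f_*(\kg(E)|_E)=0$. Conclude with the triangle $\kg\to\kg(E)\to\kg(E)|_E$ and the
identity $f_*p^*=\pi_*$.
\end{proof}

\section{Brauer classes and the definition of the Griffiths--Kuznetsov component}

For a smooth projective geometrically integral variety $Y$, the Hochschild--Serre spectral sequence
gives an exact sequence
\[
\Pic(\ol Y)^{\Gal_k}\xrightarrow{\ \delta\ }\Br(k)\longrightarrow\Br(k(Y)).
\]
The map $\delta$ commutes with pull-backs and field extensions and kills $K_Y$. On a Severi--Brauer
variety it sends $\ko(1)$ to the class of the algebra (see \cite{CKM,Li}). By exactness, the image
$\Am(Y)$ of $\delta$, called the \emph{Amitsur group}, is a birational invariant.

\begin{lemma}\label{lem:base}
Let $S\to C$ be a minimal conic bundle with $r>0$, and let $A$ be the quaternion algebra of $C$.
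Then $\Am(S)=\{0,[A]\}$.
\end{lemma}

\begin{proof}
An invariant class has the form $-aK_S+bF_S$ with $a,b\in\QQ$. Intersecting with a component of a
singular fiber gives $a\in\ZZ$, and then intersecting with a section gives $b\in\ZZ$. Finally,
$\delta(K_S)=0$ and $\delta(F_S)=[A]$.
\end{proof}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item Let $X=C_1\times C_2$, where the conic $C_i$ has quaternion algebra $A_i$. The nonzero classes
among $[A_1]$, $[A_2]$, $[A_1\otimes A_2]$, counted with multiplicity, depend only on the birational
class of $X$.
\item Let $X$ be a non-rational involution surface with $\rho(X)=1$. Then $X$ is not birational to a
product of conics, and the $k$-algebra $\kc$ depends only on the birational class of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The three classes are the images of the nonzero elements under the surjection
$\delta:\Pic(\ol X)/2\simeq(\ZZ/2)^2\to\Am(X)$. So the list consists of the nonzero elements of
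$\Am(X)$, each repeated $4/|\Am(X)|$ times.

(2) Let $L/k$ be a quadratic extension. Call an element of $\Am(X_L)$ \emph{new} if it is not in
the image of $\Am(X)$. The set of new classes over $L$ is a birational invariant. It is empty if
$\Gal_L$ and $\Gal_k$ fix the same elements of $\Pic(\ol X)$. Hence a product of conics has no new
classes, and $X$ has none over $L\ne l$.

The group $\Am(X_l)$ is generated by the $2$-torsion class $\gamma=\delta(h_1)=[\kc]$ and its conjugate
$\gamma'=\delta(h_2)$, while the image of $\Am(X)$ is $\{0,\gamma+\gamma'\}$. Both $\gamma$ and $\gamma'$ are
nonzero, for otherwise $X$ would be the Weil restriction of $\PP^1_l$, which is rational. So the new
classes over $l$ are exactly $\gamma$ and $\gamma'$. Thus the birational class of $X$ determines $l$, and
it determines $\kc$ up to conjugation over $k$.
\end{proof}

For a central simple $k$-algebra $A$, put $\Dns(A)=\Db(k,A)$ if $A$ is not split, and $\Dns(A)=0$ if
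it is. This category depends only on the Brauer class of $A$.

\begin{definition}[{\cite[\S4]{BD}}]\label{def:GK}
Let $S\to C$ be a minimal conic bundle, and let $A$ be the quaternion algebra of $C$.
\begin{enumerate}
\item[(a)] If $S$ is birational to a product of conics with quaternion algebras $A_1$ and $A_2$, then
$\GK_S=\Dns(A_1)\oplus\Dns(A_2)\oplus\Dns(A_1\otimes A_2)$. This is $0$ if $S$ is rational.
\item[(b)] If $S$ is birational to a non-rational involution surface of Picard rank one with even
Clifford algebra $\kc$, then $\GK_S=\Dns(A)\oplus\Db(k,\kc)$.
\item[(c)] Otherwise, $\GK_S=\Dns(A)\oplus\Db(C,\kb)$.
\end{enumerate}
The component of any surface birational to a conic bundle is that of a minimal conic bundle
birational to it.
\end{definition}

\begin{remark}
The definition in \cite{BD} has six items. Our (a) is their (1) and (2), our (b) is their (3) and
(5), and our (c) is their (4) and (6). We read ``quadric'' there as ``involution surface of Picard
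rank one'', as in the discussion preceding that definition, and we read (2) up to birational
equivalence. Both conventions are necessary. Indeed, if $C$ has no rational point, then (2) assigns
two copies of $\Db(k,A)$ to $C\times\PP^1$. This surface is birational to the quadric $C\times C$, from
which (5) would produce three copies. It is also birational to $\PP(\ko_C\oplus\omega_C)$, for which (6)
would give $\Db(k,A)\oplus\Db(C)$. The values assigned in \cite{BD} to del Pezzo models are recovered
in Corollary \ref{cor:dP}.
\end{remark}

\section{Links of type II between conic bundles}

Let $T\to C$ be a minimal conic bundle, and let $x\in T$ be a closed point whose geometric points
lie on distinct smooth fibers. Blow up $x$ to get $f:Z\to C$. The fiber of $f$ over the image of $x$ is
$E+E'$, where $E$ is the exceptional divisor. Contracting $E'$ gives a minimal conic bundle
$T'\to C$ of the same degree, the \emph{elementary transformation} of $T$ at $x$.

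\begin{prop}\label{prop:elm}
We have $\ka_T\simeq\ka_{T'}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:blowup}, the two categories are cut out in $\Db(Z)$ by the conditions
$f_*\kg=f_*(\kg(E))=0$ and $f_*\kg=f_*(\kg(E'))=0$ respectively. Since $\ko(E+E')$ is pulled back from
$C$, the twist $\kg\mapsto\kg(E)$ takes the first onto the second.
\end{proof}

\section{The remaining links}

\begin{prop}\label{prop:sides}
Let $Z$ be a del Pezzo surface with $\rho(Z)=2$ and sides $T$, $T'$. If $T$ has degree at most $4$,
then so does $T'$, and $\ka_T\simeq\ka_{T'}$.
\end{prop}

\begin{proof}
Let $d=K_Z^2\le K_T^2\le4$.

\medskip
{\bf Degrees 1 and 2.} The involution $\iota$ of \S\ref{ss:mori} acts nontrivially on the plane
$\Pic(Z)_\RR$ and preserves the cone of curves. It therefore exchanges the two edges, and $T$ and $T'$
are isomorphic Mori fibrations.

\medskip
{\bf Degrees 3 and 4.} If $T$ is a del Pezzo surface, then $Z$ is a cubic surface, the exceptional
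curve is a line, and projection from that line is a conic bundle. So, exchanging the sides if
necessary, we may assume that $T$ is a conic bundle $\pi:Z\to C$. Its geometric fibers are plane
conics in the anticanonical embedding $\ol Z\subset\PP^d$. Hence the invariant class $D=-K_Z-F_T$ is
effective on $\ol Z$, with $-K_Z\cdot D=d-2$ and $D^2=d-4$. If $d=3$, then $D$ is a line defined over $k$,
and $T'$ is the quartic del Pezzo surface obtained by contracting it. If $d=4$, then $D$ is the class
of a smooth conic or of two meeting lines. It is thus nef of square zero, and $T'$ is a conic bundle
structure on $Z$ with fiber class $D$. In both cases
\[
\ka_{T'}\simeq\{\kg\in\ko_Z^\perp\mid H^\bullet(\ol Z,\ol\kg(D))=0\}.
\]
For $d=3$ this is Lemma \ref{lem:blowup}. For $d=4$ it holds because $\ko(-1)$ and $\ko$ generate
$\Db(\PP^1)$.

Now put $U=\pi^*V\otimes\omega_Z$, so that $\ol U\simeq\ko(-D)^{\oplus2}$. The subcategory $\sod U$ is
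admissible. It lies in $\ko_Z^\perp$, by Serre duality and $\Hom^\bullet(V,\ko_C)=0$. The last display
reads
\[
\ka_{T'}\simeq\{\kg\in\ko_Z^\perp\mid\Hom^\bullet(U,\kg)=0\},
\]
while Serre duality gives
\[
\ka_T=\{\kg\in\ko_Z^\perp\mid\Hom^\bullet(\pi^*V,\kg)=0\}=\{\kg\in\ko_Z^\perp\mid\Hom^\bullet(\kg,U)=0\}.
\]
These are the two orthogonals of $\sod U$ in $\ko_Z^\perp$, so they are equivalent.
\end{proof}

\section{The Noether--Fano argument and the proof of the theorem}\label{sec:NF}

\begin{prop}\label{prop:NF}
Let $T_0$ and $S$ be birational Mori fibrations, where $T_0$ has degree at most $4$ and $S$ is a conic
bundle or an involution surface. Then $S$ has degree at most $4$, and $\ka_S\simeq\ka_{T_0}$.
\end{prop}

\begin{proof}
Fix a very ample divisor $H\equiv-K_S+nF_S$ on $S$, with $n>0$. Consider all pairs $(T,\phi)$, where
$T$ is a Mori fibration of degree at most $4$ with $\ka_T\simeq\ka_{T_0}$ and
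$\phi:T\dashrightarrow S$ is birational. Let $M$ be the strict transform of $|H|$ on $T$. This
system and its strict transforms have no fixed components, so they are nef. Write
\[
M\equiv-aK_T+bF_T,
\]
with $b=0$ if $T$ is a del Pezzo surface. As $k$ is perfect, successive blow-ups of closed base
points give a smooth surface $p:W\to T$ such that $q=\phi p$ is a morphism. Let $m_i\ge1$ be the
multiplicities of these base points, and $E_i$ the total transforms of their exceptional divisors.
Let $R\equiv K_W-q^*K_S$ be the ramification divisor of $q$, which is effective and whose support is the
exceptional locus of $q$. Then
\begin{align}
q^*H+K_W&\equiv n\,q^*F_S+R,\label{eq:S}\\
q^*H+aK_W&\equiv b\,p^*F_T+\textstyle\sum(a-m_i)E_i.\label{eq:T}
\end{align}
Intersecting \eqref{eq:S} with $p^*N_T$ gives $(a-1)(-K_T\cdot N_T)\ge0$, so $a\ge1$. Moreover
$a=(M\cdot N_T)/(-K_T\cdot N_T)$ has denominator at most $4$, and $M^2$ is a nonnegative integer. We can
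therefore choose $(T,\phi)$ with $a$ minimal and, subject to this, with $M^2$ minimal. It suffices to
show that $\phi$ is then an isomorphism of Mori fibrations.

\medskip
{\bf Step 1.} \emph{If $T$ is a conic bundle, then $M$ has multiplicity at most $a$ at every point.}
Suppose that $M$ has multiplicity $m>a$ at a closed point $x$ of degree $e$. Over $\ol k$, the system $M$
has degree $a$ on each component of a singular fiber, and degree $2a$ on a smooth fiber. So the
geometric points of $x$ lie on distinct smooth fibers. The elementary transformation at $x$ gives a new pair, by
Proposition \ref{prop:elm}. It has the same $a$, and its system $M'$ has multiplicity $m'=2a-m<m$ at the
image of $E'$. Hence $M'^2=M^2-em^2+em'^2<M^2$, a contradiction.

\medskip
{\bf Step 2.} \emph{If $T$ is a conic bundle, then $b\ge0$. If $T$ is a del Pezzo surface, then $M$ has
multiplicity at most $a$ at every point.}
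Suppose not. In the first case put $Z=T$, $\Theta=F_T$ and $c=-b$. In the second, let $Z$ be the
blow-up of a closed point of multiplicity $m>a$, let $\Theta$ be the exceptional divisor, and put
$c=m-a$. Let $M_Z$ be the strict transform of $M$ on $Z$, and $N$ the pull-back of $N_T$. In both cases
$\rho(Z)=2$, $c>0$ and
\[
M_Z+aK_Z\equiv-c\,\Theta .
\]
Also, $M_Z+cN$ is a positive multiple of $-K_Z$: it is $-aK_Z$ in the first case and $-mK_Z$ in the
second. The nef classes $M_Z$ and $N$ are not proportional, since $M_Z\cdot\Theta>0=N\cdot\Theta$. So $-K_Z$
is interior to the nef cone, and $Z$ is a del Pezzo surface.

One side of $Z$ is $T$, given by the edge spanned by $\Theta$. By Proposition \ref{prop:sides}, the other side
$T'$ gives a new pair, with coefficient $a'$, say. The pull-back $N'$ of $N_{T'}$ to $Z$ is nef and
nonzero, and vanishes on the other edge, so $\Theta\cdot N'>0$. By the projection formula,
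\[
(a'-a)(-K_{T'}\cdot N_{T'})=(M_Z+aK_Z)\cdot N'=-c\,\Theta\cdot N'<0 .
\]
This contradicts the minimality of $a$.

\medskip
{\bf Step 3.} Multiplicities do not increase on passing to infinitely near points. So, by Steps 1 and 2,
$b\ge0$ and $m_i\le a$ for all $i$. Intersecting \eqref{eq:T} with $q^*N_S$ now gives
$(1-a)(-K_S\cdot N_S)\ge0$. Hence $a=1$ and all $m_i=1$, and comparing \eqref{eq:S} with \eqref{eq:T}
yields
\[
b\,p^*F_T\equiv n\,q^*F_S+R .
\]
Intersecting with $R$ gives $R^2\ge0$. As $R$ is $q$-exceptional, $R=0$ and $q$ is an isomorphism. So
$p$ is a birational morphism $S\to T$ with $b\,p^*F_T\equiv nF_S$. In particular, if $S$ is a conic bundle then so is
$T$. Thus $\rho(S)\le\rho(T)$, and $p$ is an isomorphism, which takes fibers to fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S\to C$ and $S'\to C'$ be birational minimal conic bundles. By Lemma \ref{lem:inv}, the cases of
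Definition \ref{def:GK} are mutually exclusive, and $S$ and $S'$ fall in the same one. The same lemma
settles case (a), as well as the summand $\Db(k,\kc)$ in case (b). In cases (b) and (c), both conic
bundles have singular fibers by Lemma \ref{lem:high}, so Lemma \ref{lem:base} settles the summand
$\Dns(A)$. Finally, in case (c) the degree of $S$ is at most $4$ by Lemma \ref{lem:high}, and
Proposition \ref{prop:NF} gives $\Db(C,\kb)\simeq\ka_S\simeq\ka_{S'}\simeq\Db(C',\kb')$.
\end{proof}

In \cite[\S4]{BD}, a component is also assigned directly to the non-rational del Pezzo surfaces of
degrees $8$ and $4$ that arise by contracting a conic bundle. It agrees with the one above.

\begin{corollary}\label{cor:dP}
Let $X$ be a non-rational del Pezzo surface with $\rho(X)=1$ which is birational to a conic bundle.
If $X$ is an involution surface, then $\GK_X\simeq\Dns(B)\oplus\Db(k,\kc)$. If $X$ has degree $4$, then
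$\GK_X\simeq\ko_X^\perp$.
\end{corollary}

\begin{proof}
Let $S\to C$ be a minimal conic bundle birational to $X$. If $X$ is an involution surface, we are in
case (b), and $\{0,[A]\}=\Am(X)=\{0,[B]\}$ because $h_1+h_2$ generates the invariant classes. If $X$ has
degree $4$, Proposition \ref{prop:NF} shows that we are in case (c) and that
$\Db(C,\kb)\simeq\ko_X^\perp$. Here the invariant classes are generated by $-K_X$, which has degree $1$ on a
line. So $\Am(X)=0$ and $A$ is split.
\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[AB]{AB} A. Auel and M. Bernardara, \emph{Semiorthogonal decompositions and birational
geometry of del Pezzo surfaces over arbitrary fields}, Proc. London Math. Soc. \textbf{117} (2018), 1--64.

\bibitem[ABB]{ABB} A. Auel, M. Bernardara and M. Bolognesi, \emph{Fibrations in complete intersections
of quadrics, Clifford algebras, derived categories, and rationality problems}, J. Math. Pures Appl.
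\textbf{102} (2014), 249--291.

\bibitem[Be]{Be} M. Bernardara, \emph{A semiorthogonal decomposition for Brauer--Severi schemes},
Math. Nachr. \textbf{282} (2009), 1406--1413.

\bibitem[BB]{BB} M. Bernardara and M. Bolognesi, \emph{Categorical representability and intermediate
Jacobians of Fano threefolds}, in Derived categories in algebraic geometry, Eur. Math. Soc., 2012.

\bibitem[BD]{BD} M. Bernardara and S. Durighetto, \emph{A categorical invariant for geometrically
rational surfaces with a conic bundle structure}, arXiv:1909.12647.

\bibitem[Bo]{Bo} A. Bondal, \emph{Representations of associative algebras and coherent sheaves},
Math. USSR Izv. \textbf{34} (1990), 23--42.

\bibitem[CKM]{CKM} J.-L. Colliot-Th\'el\`ene, N. Karpenko and A. Merkurjev, \emph{Rational surfaces and
the canonical dimension of $\mathrm{PGL}_6$}, St. Petersburg Math. J. \textbf{19} (2008), 793--804.

\bibitem[Co]{Co} A. Corti, \emph{Factoring birational maps of threefolds after Sarkisov},
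J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[DM]{DM} I. Dolgachev and G. Martin, \emph{Automorphisms of del Pezzo surfaces in
characteristic 2}, arXiv:2209.09082.

\bibitem[ESS]{ESS} A. Elagin, J. Schneider and E. Shinder, \emph{Atomic decompositions for derived
categories of $G$-surfaces}, arXiv:2512.05064.

\bibitem[I1]{I79} V. Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields},
Math. USSR Izv. \textbf{14} (1980), 17--39.

\bibitem[I2]{I96} V. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the
viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions},
Amer. Math. Soc., 1998.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of
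quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[Li]{Li} C. Liedtke, \emph{Morphisms to Brauer--Severi varieties, with applications to del Pezzo
surfaces}, in Geometry over nonclosed fields, Springer, 2017, 157--196.

\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of
coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[PS]{PS} Yu. Prokhorov and V. Shokurov, \emph{Tetragonal conic bundles}, arXiv:2611.09365.

\bibitem[SV]{SV} C. Shramov and V. Vologodsky, \emph{Automorphisms of pointless surfaces},
arXiv:1807.06477.

\bibitem[Tr]{Tr} A. Trepalin, \emph{Birational classification of pointless del Pezzo surfaces of
degree 8}, arXiv:2202.11030.

\end{thebibliography}

\end{document}
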